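# Regular stationary cylindrically symmetric spacetimes with a massless scalar field and an arbitrary cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary cylindrically symmetric solutions of the Einstein–massless scalar field system are studied in every dimension $D\ge4$ and for every cosmological constant $\Lambda$. The metric need not be circular and no symmetry is imposed on the scalar field. All solutions with a regular axis or a smooth Killing horizon are determined. Apart from a wave and the extremal BTZ string, they depend on one local parameter, and the values for which they are free of singularities are found exactly. For $\Lambda<0$ there is precisely one asymptotically anti-de Sitter black string for each temperature and scalar gradient, and its entropy increases with the temperature. Solitons with a timelike gradient exist only up to a maximal gradient, below which there are at least two. Complete solutions without an axis and with spacelike time slices are flat or locally AdS$_3\times\mathbb R$. For $\Lambda>0$, the only complete solution without horizons or closed timelike curves is the four-dimensional Einstein static universe.

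## I. Introduction

The study of cylindrical vacuum fields began with the static metric of Levi-Civita [1] and the rotating ones of Lanczos and Lewis [2]. A cosmological constant was added to the former by Linet and Tian [3], and to the latter by Santos [4]. MacCallum and Santos [5] identified the essential parameters and pointed out that the Lewis form does not cover all stationary cylindrical metrics. Static solutions in higher dimensions appear in [6], and the subject is reviewed in [7].

Solutions with a massless scalar field were given in [8] for static metrics and in [9] for rotating metrics with $\Lambda=0$. Erices and Martínez [10] then obtained a four-parameter stationary family for $D=4$ and $\Lambda\le0$. They take a metric of Lewis form and a scalar field depending only on the radius, and their solutions are locally static. A nonconstant real field of this kind admits neither a regular axis nor a horizon.

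A massless field, however, need not inherit the symmetries of the metric: it can be linear in the Killing coordinates [11,12]. Several such solutions are known. Jain et al. [13] constructed anisotropic black branes by perturbation theory and numerical integration, and found a positive specific heat near extremality (see also [14]). Exact product black strings were given in [15]. In global anti-de Sitter (AdS) space, solutions with a field linear in time were found numerically, up to a critical rate [16]. For vacuum branes with a spherical factor, a reduction to one differential equation and an existence argument appear in [17]. To our knowledge, no classification of the cylindrical solutions with a noninheriting field has been given.

Here we remove the restrictions of [10] on the scalar field, the form of the metric, the dimension and the sign of $\Lambda$. We then classify the regular solutions, all of which lie outside the family of [10] when the field is real and nonconstant. The main tool is a single equation for the determinant of the orbit metric, which obeys a maximum principle for $\Lambda>0$ and a comparison principle for $\Lambda<0$.

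Section II contains the local solutions. Section III classifies those with an axis or a horizon. Section IV counts the asymptotically AdS solutions with given boundary data, and Section V deals with complete solutions that have no axis. We close in Section VI with the questions that remain open.

## II. Stationary cylindrically symmetric solutions

Let $D=n+1\ge4$, $m=n-1$, $\kappa=8\pi G$ and $\lambda=-2\Lambda/m$. The field equations for a real scalar field are

$$R_{\mu\nu}=-\lambda g_{\mu\nu}+\kappa\,\partial_\mu\Phi\,\partial_\nu\Phi ,\qquad \Box\Phi=0. \tag{1}$$

All fields are smooth. We assume that $\mathbb R^n$ acts by isometries with timelike orbits of dimension $n$. For $D=4$ the generators are $\partial_t,\partial_\phi,\partial_z$. In Gaussian coordinates,

$$ds^2=dr^2+h_{ij}(r)\,dx^idx^j , \tag{2}$$

where $h$ is an arbitrary Lorentzian matrix. We identify vectors of $\mathbb R^n$ with Killing vectors. For covectors we write $k^\sharp=h^{-1}k$ and $\langle k,k'\rangle=k'(k^\sharp)$, and $X\otimes k$ is the map $V\mapsto k(V)X$.

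The form of $\Phi$ follows by the argument of [12]. By (1), $d\Phi\otimes d\Phi$ is invariant under every Killing vector $X$. Hence $d(X\Phi)=0$ wherever $d\Phi\neq0$. The same holds in the interior of the zero set of $d\Phi$, and so everywhere by continuity. Since $R_{ri}=0$ for the metric (2), we obtain

$$\Phi=p_ix^i+\psi(r),\qquad \psi'\,p=0, \tag{3}$$

with a constant covector $p$. The field is thus either radial or linear.

Define $K=\frac12h^{-1}h'$, $u=\sqrt{-\det h}$, $\theta=\operatorname{tr}K=u'/u$ and $W=\kappa\langle p,p\rangle$. The remaining equations are

$$K'+\theta K=\lambda-\kappa\,p^\sharp\otimes p,\qquad \theta'+\operatorname{tr}K^2=\lambda-\kappa\psi'^2,\qquad (u\psi')'=0. \tag{4}$$

The trace of the first one is

$$u''=(n\lambda-W)u. \tag{5}$$

We mostly use the coordinate $\rho$ given by $d\rho=u\,dr$, and a dot denotes $d/d\rho$. With $F=u^2$ and $Z=uK=\frac12Fh^{-1}\dot h$, the equations become

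$$\dot Z=\lambda-\kappa\,p^\sharp\otimes p,\qquad \operatorname{tr}Z=\tfrac12\dot F,\qquad F\dot\psi=q, \tag{6}$$

$$(\operatorname{tr}Z)^2-\operatorname{tr}Z^2=F(m\lambda-W)+\kappa q^2 , \tag{7}$$

where $q$ is constant and $q\,p=0$. By (6) and $F\dot W=-2\kappa\,p(Zp^\sharp)$, the two sides of (7) differ by a constant. It therefore suffices to impose (7) at one point.

### A. Radial scalar field

The case $p=0$ is a direct extension of [5,6,9,10].

**Theorem 1.** *The general solution with $p=0$ is*

$$F=n\lambda\rho^2+2f_1\rho+f_0,\qquad h=F^{1/n}\eta\,e^{2\tau S},\qquad \Phi=\Phi_0+q\tau,\qquad \tau=\int\frac{d\rho}{F}. \tag{8}$$

*Here $\eta$ is a constant Lorentzian matrix with $\det\eta=-1$, $S$ is constant and traceless, $\eta S$ is symmetric, and*

$$\frac mn\,(f_1^2-n\lambda f_0)=\operatorname{tr}S^2+\kappa q^2. \tag{9}$$

*Proof.* By (6), $\ddot F=2n\lambda$ and $S=Z-\dot F/(2n)$ is constant and traceless. Integrating $h^{-1}\dot h=2Z/F$ gives (8), and (7) becomes (9). ∎

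The metrics of [10] correspond to $n=3$ and to $S$ diagonalizable over the reals. Lorentzian signature also allows a complex pair of eigenvalues, or a Jordan block of size two or three. For $n=3$ the last case is not of Lewis form.

### B. Linear scalar field

Let $p\neq0$, so that $q=0$. By (6), the restriction of $Z$ to $\ker p$ is $\lambda\rho+C$, where $C:\ker p\to\mathbb R^n$ is constant. We call the constant covector $p\circ C$ the *twist*. If it vanishes, $C$ maps $\ker p$ to itself. In that case let $S$ be the traceless part of $C$ and put $Y=m\lambda\rho+\operatorname{tr}C$.

**Theorem 2.** *For a solution with $p\ne0$ and zero twist,*

$$\tfrac12F\ddot F=\lambda F+Y\dot F-\frac nm\,Y^2-\operatorname{tr}S^2 , \tag{10}$$

*and $W=n\lambda-\frac12\ddot F$ vanishes either nowhere or identically. In the first case*

$$h=\gamma_0\exp\left(2\int\frac{\lambda\rho+C}{F}\,d\rho\right)\oplus\frac{\kappa}{W}\,(p_idx^i)^2 , \tag{11}$$

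*where $\gamma_0$ is a constant metric on $\ker p$ for which $C$ is self-adjoint. In the second case*

$$h=h_0+\frac f\beta\,p\otimes p,\qquad f=-2\kappa\int\frac{d\rho}{F}\int\beta\,d\rho , \tag{12}$$

*where $h_0$ is a vacuum solution and $h_0^{-1}p=\beta(\rho)\,e$ for a constant null vector $e$. Conversely, these formulas give solutions whenever $h$ is Lorentzian and normalized by $\det h=-F$.*

*Proof.* The covector $pZ$ annihilates $\ker p$, so $pZ=\zeta p$ for some function $\zeta$. As $Z$ is self-adjoint with respect to $h$, also $Zp^\sharp=\zeta p^\sharp$. Thus

$$\dot\zeta=\lambda-W,\qquad F\,\frac{d p^\sharp}{d\rho}=-2\zeta p^\sharp,\qquad F\dot W=-2\zeta W,\qquad \tfrac12\dot F=Y+\zeta. \tag{13}$$

This proves the alternative for $W$ and shows that $p^\sharp=\beta e$ with $e$ constant. The left side of (7) is $2\zeta Y+Y^2-Y^2/m-\operatorname{tr}S^2$. Eliminating $\zeta$ and $W$ gives (10).

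If $W\neq0$, the constant splitting $\ker p\oplus\mathbb Re$ is orthogonal, and integration on each block gives (11). For the converse, the derivative of (10) is the third equation in (13), so (6) holds.

If $W=0$, then $p(e)=0$ and $Z=Z_0+\chi\,e\otimes p$, with $\dot Z_0=\lambda$ and $\dot\chi=-\kappa\beta$. The matrix $e\otimes p$ has zero square, commutes with $Z_0$, and drops out of (7). Hence $h=h_0(1+f\,e\otimes p)$, where $h_0$ is a vacuum solution and $\dot f=2\chi/F$. This is (12), and the steps can be reversed. ∎

## III. Solutions with a regular axis or a horizon

We say that a solution has a *regular axis* if the fields and the group action extend smoothly to a timelike orbit of codimension two, on which a generator $\xi$ vanishes. It has a *horizon* if they extend smoothly to a null orbit of dimension $n$, with null generator $\xi$. In both cases we put $\rho=0$ there and take $\rho>0$ in the region (2).

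**Theorem 3.** *Up to a linear change of the $x^i$ and a shift of $\Phi$, a solution with a regular axis or a nondegenerate horizon is one of the following.*

*(i) The static solution*

$$ds^2=dr^2+\epsilon_1a^2(dx^1)^2+\epsilon_2b^2(dx^2)^2+c^2\sum_{i=3}^n\epsilon_i(dx^i)^2,\qquad \Phi=\sqrt{|W_0|/\kappa}\;x^2 , \tag{14}$$

*where $\epsilon_i=\pm1$, $\epsilon_2W_0\geq0$, and $a/r,\,b,\,c\to1$ as $r\to0$. There is exactly one with an axis ($\epsilon_1=1$) for each real $W_0$. There is exactly one with a horizon ($\epsilon_1=-1$) for each $W_0\ge0$.*

*(ii) The wave with an axis*

$$ds^2=dr^2+a^2d\phi^2+c^2(\eta+f\,p\otimes p),\qquad f=-2\kappa\int_0^\rho\frac{d\rho'}{F}\int_0^{\rho'}\frac{d\rho''}{c^2},\qquad \Phi=p_ix^i . \tag{15}$$

*Here $\eta$ is the Minkowski metric in $n-1$ dimensions, $p$ is null for $\eta$, and $a,c,F$ are those of (i) with $W_0=0$.*

*The global behavior is given in Table I, where the wave is singular exactly when the solution with $W_0=0$ is. The nonsingular solutions with an axis are geodesically complete.*

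| | $W_0<\lambda$ | $W_0=\lambda$ | $W_0>\lambda$ |
|---|---|---|---|
| $\Lambda<0$ | asymptotically locally AdS | line times an $n$-dimensional AdS soliton or planar black hole | singular |
| $\Lambda=0$ | regular, Eq. (19) | flat, or a plane wave in case (ii) | singular |
| $\Lambda>0$ | singular | Einstein static universe if $D=4$, singular if $D>4$ | singular |

*Table I. Behavior for $r>0$. "Singular" means that the Kretschmann scalar is unbounded as $r$ approaches a finite value.*

The proof occupies subsections A to C.

### A. Local properties

We first show that, at an axis or at any horizon,

$$q=0,\qquad p(\xi)=0,\qquad W\to W_0\ \text{(finite)},\qquad Z\to\xi\otimes\nu \tag{16}$$

for some covector $\nu$.

The scalar $\kappa(\nabla\Phi)^2=W+\kappa q^2/F$ is smooth, while $F\to0$. Since $q\,p=0$, this gives $q=0$ and a finite limit for $W$.

At an axis, $p(\xi)=\xi\Phi=0$ because $\xi$ vanishes there. Write $\xi=\partial_\phi$. The components of $h$ are even in $r$, and $h_{\phi\phi}=r^2+O(r^4)$. After adding multiples of $\xi$ to the other generators, the mixed components $h_{\phi i}$ are $O(r^4)$. Therefore $Z\to u'(0)\,\xi\otimes d\phi$, and $\nu(\xi)\neq0$.

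At a horizon, choose regular coordinates $(\varrho,\tilde x^i)$ in which the Killing vectors are $\partial/\partial\tilde x^i$ and $\det g=-1$. Then $g^{\varrho\varrho}=-\det h=F$, so $\varrho$ can be identified with $\rho$. Consequently $h$, $F$ and $Z=-\frac12\operatorname{adj}(h)\,\dot h$ are smooth in $\rho$.

The matrix $h(0)$ is positive semidefinite with kernel $\mathbb R\xi$. Hence $\operatorname{adj}h(0)$ is a nonzero multiple of $\xi\otimes\xi$, which gives the form of $Z(0)$. The relation $FW=-\kappa\operatorname{adj}(h)(p,p)$ gives $p(\xi)=0$. This proves (16). Two further facts hold at a horizon:

- $\nu(\xi)=\frac12\dot F(0)$ is a nonzero multiple of $\dot h(\xi,\xi)$, so it vanishes exactly when the horizon is degenerate.
- $\nabla\Phi$ is tangent to the horizon, so $W_0\geq0$, with equality only for $p=0$.

By (16), $C=\xi\otimes\nu$ on $\ker p$ and the twist vanishes. Theorems 1 and 2 therefore apply to every solution with an axis or a horizon.

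Suppose now that $\nu(\xi)\neq0$. If $W\ne0$, the constant subspaces $\mathbb R\xi$, $\mathbb Rp^\sharp$ and $\ker p\cap\ker\nu$ are mutually orthogonal eigenspaces of $Z$. This gives (14). If $p=0$, we obtain (14) with $b=c$. If $p\neq0$ and $W=0$, which can occur only at an axis, then (12) gives (15).

With the normalization of (14) we have $\nu(\xi)=u'(0)=1$ and $Y=1+m\lambda\rho$. The equations reduce to

$$F\frac{\dot a}a=1+\lambda\rho,\quad F\frac{\dot b}b=\zeta,\quad F\frac{\dot c}c=\lambda\rho,\quad \dot\zeta=\lambda-W,\quad \dot F=2(Y+\zeta),\quad W=\frac{W_0}{b^2}, \tag{17}$$

with $\zeta(0)=F(0)=0$. The constraint (7) holds at $\rho=0$, and hence everywhere.

For a given function $W$, compute $\zeta$ and $F$ from (17) and form $W_0\exp(-2\int_0^\rho\zeta/F\,d\rho)$. For small $\delta$, the quotient $\zeta/F$ is bounded and Lipschitz in $W$ on the ball $\sup_{|\rho|\le\delta}|W-W_0|\le1$. This map is therefore a contraction, both on continuous and on holomorphic functions. It follows that (17) has a unique solution, analytic in $\rho$ and continuous in $W_0$.

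Put $\rho=R^2/2$. Then $g_{RR}$, $a^2/R^2$, $b$ and $c$ are analytic in $R^2$ and equal to one at $R=0$. We thus have a smooth axis when $x^1$ has period $2\pi$, or a bifurcate horizon of unit surface gravity when $\epsilon_1=-1$. The wave is smooth as well, because $f$ is analytic in $\rho$.

Finally, let $v=\int_0^\rho\zeta\,d\rho$. Equation (10) takes the form

$$F\ddot v=2Y\dot v-2(m-1)\lambda v,\qquad F=2\rho+m\lambda\rho^2+2v,\qquad \ddot v=\lambda-W. \tag{18}$$

### B. Asymptotic behavior

For $W_0=\lambda$ the solution is $v=0$, $b=1$. It is the product of a line and an $n$-dimensional Einstein space. For $\lambda>0$ that space is the AdS soliton [18] or the planar black hole, as in [15].

For $\lambda=0$, integration of (17) gives

$$a=R,\qquad b^2=e^{-W_0R^2/2},\qquad c=1,\qquad dr=b\,dR. \tag{19}$$

For $W_0<0$ this is the three-dimensional solution of [12] times flat directions. For the wave, $f=-\kappa r^2/2$.

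Now let $\lambda>0$ and $W_0<\lambda$. Denote by $\lambda_-$ and $\lambda_+$ the smaller and the larger of $\lambda$ and $\lambda-W_0$. As long as $\zeta\ge0$, we have $b\ge1$, so $W$ lies between $0$ and $W_0$. Hence $0<\lambda_-\le\dot\zeta\le\lambda_+$, and these inequalities persist. The solution exists for all $\rho>0$, and

$$2\rho+m\lambda\rho^2\le F\le2\rho+(m\lambda+\lambda_+)\rho^2,\qquad \frac{\dot b}b\ge\frac{\lambda_-}{2+(m\lambda+\lambda_+)\rho}.$$

Thus $W=O(\rho^{-\varepsilon})$ for some $\varepsilon\in(0,1)$, locally uniformly in $W_0$. It follows that $\zeta=\lambda\rho\,[1+O(\rho^{-\varepsilon})]$ and $F=n\lambda\rho^2[1+O(\rho^{-\varepsilon})]$. The logarithmic derivatives of $a,b,c$ are all $1/(n\rho)+O(\rho^{-1-\varepsilon})$, so

$$\rho^{-1/n}(a,b,c)\to(a_\infty,b_\infty,c_\infty). \tag{20}$$

These limits are positive and continuous in $W_0$.

With $\lambda=n/l^2$, the function $\rho^{1/n}$ is asymptotic to a multiple of $e^{r/l}$. By (4), $K\to1/l$ and $K'\to0$. The spacetime is therefore asymptotically locally AdS, with a flat boundary metric. The same holds for the wave, since $f$ has a finite limit.

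Consider an axis with $\lambda\ge0$ and $W_0\le\lambda$. Then $r$ ranges over $[0,\infty)$, $b,c\ge1$, and $f\le0$ for the wave. On a geodesic with conserved momenta $k$ and affine parameter $\sigma$, the quantity $(dr/d\sigma)^2+\langle k,k\rangle$ is constant. The inequalities just stated bound $\langle k,k\rangle-k_1^2/a^2$ from below, so $(dr/d\sigma)^2+k_1^2/a^2$ is bounded. On a finite affine interval, $r$ and all velocity components in a regular chart then remain bounded. This proves geodesic completeness.

### C. Singular solutions and the Einstein static universe

In the remaining cases the maximal interval $(0,r_*)$ is finite. For $\lambda<0$, this follows from $\theta'\le\lambda-\theta^2/n$.

For $W_0>\lambda\ge0$, Eq. (17) shows that $W$ increases and that $\zeta\le-(W_0-\lambda)\rho$. Suppose $r_*=\infty$. If $W$ ever exceeded $n\lambda$, Eq. (5) would force $u$ to vanish. Hence $W\le n\lambda$, which implies $2\rho\le F\le2\rho+n\lambda\rho^2$ and $\rho\to\infty$. But then
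$$\frac{\dot W}{W}\ge\frac{2(W_0-\lambda)}{2+n\lambda\rho},$$
so $W$ is unbounded, a contradiction.

The Kretschmann scalar of (2) is

$$4\operatorname{tr}(K'+K^2)^2+2(\operatorname{tr}K^2)^2-2\operatorname{tr}K^4 . \tag{21}$$

The nilpotent part of $K$ drops out of (21), so the wave has the same Kretschmann scalar as its background. For (14), with scale factors $a_i=(a,b,c,\dots,c)$, it equals
$$4\sum_i\left(\frac{a_i''}{a_i}\right)^2+4\sum_{i<j}\left(\frac{a_i'a_j'}{a_ia_j}\right)^2 .$$

Assume that this is bounded as $r\to r_*<\infty$. Each $a_i$ then solves a linear equation with a bounded coefficient. It has a $C^1$ limit, and can vanish at $r_*$ only with nonzero slope. Some $a_i$ must vanish, or the solution would continue. The second sum shows that only one of the $n$ factors does so. As $u\to0$, the corresponding eigenvalue of $Z$ tends to $u'(r_*)<0$, and all the others tend to zero.

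The vanishing factor is not $b$. Indeed, for $W_0\neq0$ the scalar curvature $W-D\lambda$ would diverge, and for $W_0=0$ we have $b=c$. It is not $a$ either, because the eigenvalue $1+\lambda\rho$ exceeds the eigenvalue $\lambda\rho$ belonging to $c$. So it is $c$, which must have multiplicity one. Therefore $n=3$ and $1+\lambda\rho_*=0$, and in particular $\lambda<0$.

For $m=2$, Eq. (18) gives $F=2\rho(1+\lambda\rho)+2v$. Since $F(\rho_*)=0$, we have $v(0)=v(\rho_*)=0$. At an interior critical point of $v$, Eq. (18) reads

$$F\ddot v=2|\lambda|\,v .$$

Hence $v$ has neither a positive maximum nor a negative minimum. We conclude that $v=0$ and $W_0=\lambda$, which is the solution

$$ds^2=-dt^2+dr^2+R_0^2\left(\sin^2\frac r{R_0}\,d\phi^2+\cos^2\frac r{R_0}\,dz^2\right),\qquad R_0^2=\frac2\Lambda,\qquad \Phi=\sqrt{\Lambda/\kappa}\;t. \tag{22}$$

With $z$ of period $2\pi$, this is the Einstein static universe, which is complete. Theorem 3 is proved.

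### D. Degenerate horizons

**Theorem 4.** *A solution with a smooth degenerate horizon has $D=4$ and $\Lambda<0$. In the region (2) it is locally the product of the extremal BTZ metric and a line:*

$$ds^2=\frac{d\rho^2}{2\lambda\rho^2}-2\rho\,dt\,d\phi+R_0^2\,d\phi^2+dz^2,\qquad \Phi=\Phi_0+\sqrt{\lambda/\kappa}\;z, \tag{23}$$

*with $R_0$ a constant. In particular, no such solution is asymptotically locally AdS$_D$.*

*Proof.* We have $F(0)=\dot F(0)=0$ and $F>0$ for small $\rho>0$. Hence $n\lambda-W_0=\frac12\ddot F(0)\ge0$, and $W_0\geq0$ gives $\lambda\ge0$. If $\lambda=0$, then $W_0=0$, so $p=0$ and $F\equiv0$, which is impossible. Thus $\lambda>0$.

For $X\in\ker p\cap\ker\nu$ we have $ZX=\lambda\rho X$, that is, $\dot hX=(2\lambda\rho/F)\,hX$. Since $F=O(\rho^2)$, this implies $h(0)X=0$, so $X\in\mathbb R\xi$. Counting dimensions gives $n=3$ and $p\ne0$. In particular $W_0>0$.

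Now $C$ is nilpotent, so $Y=2\lambda\rho$ and $\operatorname{tr}S^2=0$. With $F=2\lambda\rho^2+2v$, Eq. (10) becomes

$$F\ddot v=4\lambda\rho\,\dot v-2\lambda v,\qquad \ddot v=\lambda-W .$$

The terms of order $\rho^2$ give $\ddot v(0)\,[\ddot v(0)-\lambda]=0$. Since $W_0>0$, we get $\ddot v(0)=0$.

A first nonzero Taylor coefficient of $v$ at order $j$ would require $j^2-3j+1=0$, which has no integer root. So $v$ vanishes to infinite order. The pair $V=(v,\rho\dot v)$ satisfies $\rho|\dot V|\le\text{const}\,|V|$ near $\rho=0$. By Gronwall's inequality, a nonzero $V$ is bounded below by a power of $\rho$, so $v\equiv0$.

Then $W=\lambda$, and the first block of (11) is $\gamma_0(\rho-C/\lambda)$. In a null basis for $\gamma_0$ this gives (23). ∎

The obstruction by noninteger exponents is the mechanism that makes generic extremal AdS black holes singular in [19].

### E. Topological construction of rotating black strings

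Rotation is introduced by a global identification, as in [10,20]. For $D=4$, take a solution (14) with a horizon and set
$$x^1=t-j\phi,\qquad x^2=z,\qquad x^3=R_0\phi,$$
with $\phi$ of period $2\pi$. The scalar field remains single valued. The constants $j$ and $R_0$ are topological, and $W_0$ is the only local parameter.

Since $a/c$ increases with $\rho$, the circles of an asymptotically AdS solution are spacelike everywhere if $|j|a_\infty\le R_0c_\infty$. For $W_0=0$ one recovers the black string of [21].

## IV. Black strings and solitons with $\Lambda<0$

The boundary data of an asymptotically AdS solution in Theorem 3 are:

- the flat metric $\gamma=\lim\rho^{-2/n}h$, up to a constant factor;
- the vector $\xi=\partial_1$, which is timelike for a black string and spacelike for a soliton, that is, a solution with an axis;
- the covector $p$, subject to $p(\xi)=0$.

Up to linear transformations, data with $p\neq0$ are determined by the causal character of $\xi$ and the number

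$$\mathcal A=\kappa\,\gamma^{-1}(p,p)\,|\gamma(\xi,\xi)|=\lim_{\rho\to\infty}Wa^2 . \tag{24}$$

A black string has temperature $T=1/(2\pi a_\infty)$, and a soliton has boundary circumference $L=2\pi a_\infty$. Writing $|p|^2=\gamma^{-1}(p,p)$, we see that $4\pi^2\mathcal A$ equals $\kappa|p|^2/T^2$ or $\kappa|p|^2L^2$, respectively.

**Theorem 5.** *Let $\Lambda<0$, and count the solutions (2) with a regular axis or a horizon, up to isometries and shifts of $\Phi$.*

*(i) All boundary data with $\xi$ timelike belong to exactly one black string. At fixed $|p|>0$, its entropy density is a strictly increasing function of $T$.*

*(ii) All boundary data with $\xi$ spacelike and $|p|^2\ge0$ belong to exactly one soliton.*

*(iii) For timelike $p$ there is a constant $\mathcal A_c\in(0,2/e)$, depending only on $D$, with the following property. There is no soliton for $|\mathcal A|>\mathcal A_c$, at least one for $|\mathcal A|=\mathcal A_c$, and at least two for $0<|\mathcal A|<\mathcal A_c$.*

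Data with $p=0$ select $W_0=0$, and data with $p$ null select the wave. For the other data we must study $\mathcal A$ as a function of $W_0$. It is continuous on $(-\infty,\lambda)$ by (20), it has the sign of $W_0$, and by scaling it depends only on $W_0/\lambda$ and $n$. From (17),

$$\frac d{d\rho}\log\frac{a^2}{b^2}=\frac2F\left(1+\int_0^\rho W\,d\rho\right),\qquad \frac{a^2}{b^2}\sim2\rho\quad(\rho\to0). \tag{25}$$

### A. Temperature and entropy

Take two solutions with $0\le W_0^{(1)}<W_0^{(2)}\le\lambda$, and let $\delta=v_1-v_2$. Subtracting the two equations (18) gives

$$F_1\ddot\delta=2E+2W_2\delta,\qquad E=Y\dot\delta-m\lambda\delta,\qquad \dot E=Y\ddot\delta . \tag{26}$$

Initially $\delta=\dot\delta=E=0$ and $\ddot\delta>0$. While $\ddot\delta>0$, both $\delta$ and $E$ are positive and increasing, so (26) prevents $\ddot\delta$ from reaching zero. At every $\rho>0$ we therefore have $W_1<W_2$ and $F_1>F_2$.

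By (25), $a^2/b^2$ increases with both $W_0$ and $\rho$. Hence $\mathcal A$ is strictly increasing on $[0,\lambda)$.

Moreover, $\mathcal A\ge W_0a^2/b^2$ at each $\rho$. As $W_0\to\lambda$, the right side tends to $\lambda a^2$ evaluated on the product solution, which is unbounded in $\rho$. So $\mathcal A\to\infty$, and $\mathcal A$ maps $[0,\lambda)$ bijectively onto $[0,\infty)$. This proves existence and uniqueness in (i) and (ii).

The entropy density in the rest frame is $s=1/(4Gb_\infty c_\infty^{n-2})$, and $\kappa|p|^2=W_0/b_\infty^2$. Therefore

$$\frac{s}{|p|^{m}}=\frac1{4G}\left(\frac{\kappa}{W_0}\right)^{m/2}\left(\frac{b_\infty}{c_\infty}\right)^{n-2},\qquad \log\frac{b_\infty}{c_\infty}=-\int_0^\infty\frac{d\rho}F\int_0^\rho W\,d\rho' .$$

By the comparison above, $s/|p|^m$ is strictly decreasing in $W_0$. So is $T/|p|$, which completes the proof of (i).

### B. Timelike gradient

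Let $W_0<0$, and define $\omega=\int_0^\rho|W|\,d\rho$ and $y=|W|a^2$. Then $\zeta=\lambda\rho+\omega$, and (18) and (25) become

$$F\dot\omega=2M,\qquad \frac{d\log y}{d\omega}=\frac{1-\omega}M,\qquad M=Y\omega-m\lambda\int_0^\rho\omega\,d\rho . \tag{27}$$

Since $\omega$ increases, $\omega\le M\le Y\omega$. Also $y/\omega\to2$ at the axis. Integrating (27) gives $y\le2\omega e^{-\omega}\le2/e$ for $\omega\le1$. For $\omega>1$, $y$ decreases strictly. By (20), $|W|$ decays as $\rho^{-2/n}$, so $\omega\to\infty$. Hence $|\mathcal A|<2/e$.

We next show that $\mathcal A\to0$ as $W_0\to-\infty$. From $F\ge2\rho$ and $M\geq\omega$,

$$-\frac{d}{d\rho}\log\dot\omega=\frac{2(\lambda\rho+\omega)}F\le\lambda+\dot\omega .$$

Thus $\dot\omega\,e^\omega\ge|W_0|e^{-\lambda\rho}$. The value $\omega_1$ of $\omega$ at $\rho_1=1/(m\lambda)$ therefore diverges as $W_0\to-\infty$. For $\rho\le\rho_1$ we have $M\le2\omega$, so once $\omega_1>1$,

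$$|\mathcal A|\le y(\rho_1)\le\frac2e\exp\left(-\int_1^{\omega_1}\frac{\omega-1}{2\omega}\,d\omega\right)\longrightarrow0 .$$

The function $|\mathcal A|$ is thus positive and continuous on $(-\infty,0)$ and tends to zero at both ends. It attains a maximum $\mathcal A_c<2/e$ and takes every smaller positive value at least twice. This proves (iii).

In terms of boundary quantities, a soliton with $\Phi=\Omega t$ must satisfy $\kappa\Omega^2L^2<8\pi^2/e$ in every dimension. This is a rigorous cylindrical counterpart of the critical rate observed in [16].

## V. Complete solutions without an axis

Consider a geodesically complete solution all of whose orbits are timelike and of dimension $n$. Its universal cover is (2) with $r\in\mathbb R$ and $x\in\mathbb R^n$. The twist is now allowed to be nonzero.

**Theorem 6.** *Let a solution on $\mathbb R\times\mathbb R^n$ be null geodesically complete and have no closed timelike curves. Then at least one of the following holds:*

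*(i) it is flat;*

*(ii) $D=4$, $\Lambda<0$, and it is locally AdS$_3\times\mathbb R$;*

*(iii) $\Lambda\le0$, and a vector of $\mathbb R^n$ is null everywhere.*

*If the level surfaces of some linear function $t=k_ix^i$ are spacelike, then (i) or (ii) holds.*

*Proof.* We first find a covector $k\ne0$ with $\langle k,k\rangle\le0$ for all $r$. Let $\mathcal C$ be the open convex cone generated by the future timelike cones of all the $h(r)$.

If $\mathcal C=\mathbb R^n$, then the cones at finitely many radii already generate $\mathbb R^n$. Take a future timelike curve that visits these radii and returns to its initial radius. Its displacement in $x$ can be cancelled by inserting future timelike segments at those radii, which produces a closed timelike curve. Hence $\mathcal C$ lies in a half-space $k\geq0$, and this $k$ has the required property.

*Case 1: $\langle k,k\rangle<0$ somewhere.* This includes the last assertion of the theorem. Let $J$ be a maximal interval on which $\mu=\sqrt{-\langle k,k\rangle}>0$.

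The vector $U=k^\sharp+\mu\,\partial_r$ is a null gradient, with affine parameter $d\sigma=dr/\mu$. Its expansion is $d\log B/d\sigma$, where $B=u\mu$. The Raychaudhuri equation [22] reads

$$\frac{d^2B^{1/m}}{d\sigma^2}=-\frac1m\left[(\text{shear})^2+\kappa\,(U\Phi)^2\right]B^{1/m}. \tag{28}$$

The parameter $\sigma$ covers all of $\mathbb R$. At an infinite end of $J$ this follows from null completeness. At a finite end $r_0$, the function $\langle k,k\rangle$ has a maximum, so $\mu=O(|r-r_0|)$ and $\int dr/\mu$ diverges.

A positive concave function on $\mathbb R$ is constant, so $B$ is constant. Since $B$ would vanish at a finite end, $J=\mathbb R$. The expansion, the shear and $U\Phi=\langle k,p\rangle+\mu\psi'$ all vanish. By (3), $\langle k,p\rangle=0$ and $\psi'=0$.

The vectors of $\ker k$ are spacelike, commute with $U$, and span its screen. Hence $h$ is constant on $\ker k$, and $KX=\alpha(X)\,k^\sharp$ for $X\in\ker k$, where $\alpha$ is a linear form. Differentiating $h(X,KX)=0$ gives $h(X,K'X)=2\mu^2\alpha(X)^2$. Inserting this in (4), we find

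$$\lambda\,h(X,X)=2\mu^2\alpha(X)^2+\kappa\,p(X)^2,\qquad X\in\ker k. \tag{29}$$

This excludes $\lambda<0$.

If $\lambda=0$, then $\alpha=0$ and $p$ is proportional to $k$. Together with $\langle k,p\rangle=0$ this gives $p=0$. Equation (5) and $u>0$ on $\mathbb R$ then give $\theta=0$. The self-adjoint map $K$ is traceless and vanishes on a spacelike hyperplane, so $K=0$ and the spacetime is flat.

If $\lambda>0$, the left side of (29) has rank $m\geq2$ and the right side has rank at most two. Thus $D=4$ and $p\ne0$. The vector $p^\sharp$ lies in $\ker k$, where $h$ is constant, so it is a constant spacelike vector. It is then both a Killing vector and the gradient of $\Phi$, and hence covariantly constant. Locally the spacetime is the product of a line and a three-dimensional space with $R_{\mu\nu}=-\lambda g_{\mu\nu}$, which is AdS$_3$.

*Case 2: $\langle k,k\rangle=0$ for all $r$.* Now $k^\sharp$ is a null gradient with zero expansion. The Raychaudhuri equation gives $\langle k,p\rangle=0$ and zero shear.

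Both $\partial_r$ and $\ker k$ are tangent to the surfaces $k_ix^i=\text{const}$, and $\nabla_r\nabla_i(k_jx^j)=-(kK)_i$. Therefore $kK$ vanishes on $\ker k$ and is proportional to $k$. It follows that $(k^\sharp)'=-2Kk^\sharp$ is proportional to $k^\sharp$. So $k^\sharp$ has a constant direction, which is an everywhere null Killing vector.

Finally, $p$ is orthogonal to a null covector, so $W\ge0$. If $\Lambda>0$, Eq. (5) would give $u''<0$ with $u>0$ on all of $\mathbb R$, which is impossible. ∎

Combining Theorems 3 and 6 gives the following classification.

**Corollary.** *Consider a geodesically complete solution consisting of timelike orbits and, possibly, regular axes.*

*(a) If it has an axis, it is locally one of the nonsingular solutions of Table I.*

*(b) If it has no axis and the surfaces $t=\text{const}$ are spacelike, it is flat or locally AdS$_3\times\mathbb R$.*

*(c) If $\Lambda>0$ and it has no closed timelike curves, then $D=4$ and it is locally the Einstein static universe (22).*

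## VI. Concluding remarks

The family found in [10] is the locally static, four-dimensional part of the radial branch with $\Lambda\le0$. Regular axes and horizons with a nonconstant scalar field occur only in the linear branch. There regularity forces the twist to vanish, and a single equation determines the metric. Apart from the wave and the extremal BTZ string, the value $W_0$ of $\kappa(\nabla\Phi)^2$ on the axis or horizon is the only local parameter. For $\Lambda<0$, the product solutions are the exact boundary between asymptotically AdS and singular spacetimes. For the black strings studied numerically in [13], we have proved existence, uniqueness and the growth of the entropy with temperature, at all temperatures and in all dimensions.

Three questions are not settled here. First, we have not integrated the local solutions with nonzero twist, nor solved (10) in closed form in general. Solutions with twist have neither an axis nor a horizon, and Theorem 6 applies to them. Second, we have not determined which solutions in case (iii) of Theorem 6 are complete. Third, we have not shown that there are exactly two solitons for $0<|\mathcal A|<\mathcal A_c$.
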